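\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ds}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}

\title[The membership problem for elementary subgroups]{The membership problem for elementary subgroups is unsolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated integral domain over which no algorithm decides whether a matrix is a product of elementary matrices. We also show that the Word Problem for Steinberg groups and for $K_2$ of finitely generated commutative rings is unsolvable.
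\end{abstract}

\maketitle

\section{Introduction}

Over a field or over the integers, row reduction writes every matrix of determinant one as a product of elementary matrices. Over a general commutative ring $R$ the elementary matrices generate a subgroup $E_n(R)$ of $\SL_n(R)$ which can be proper. The obvious relations between them define the Steinberg group $\St_n(R)$, which can be larger than $E_n(R)$. For $n=\infty$ these two discrepancies are the groups $SK_1(R)$ and $K_2(R)$.

If $R$ is a finitely generated ring and $n\geq 3$, then $E_n(R)$ and $\St_n(R)$ are finitely generated groups, and there are two basic decision problems:
\begin{enumerate}
\item the Membership Problem for $E_n(R)$, which is to decide whether a given matrix in $\SL_n(R)$ is a product of elementary matrices;
\item the Word Problem for $\St_n(R)$, which is to decide whether a given relation between elementary matrices follows from the Steinberg relations.
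\end{enumerate}

Mihailova \cite{Mih58} showed that membership in a finitely generated subgroup of $\SL_4(\Z)$ can be undecidable, but her subgroups are built from a group with unsolvable Word Problem. The group $E_n(R)$ is canonical, and the results on (1) that we know of are positive. For example, Suslin \cite{Su77} proved that $E_n=\SL_n$ for $n\geq 3$ over polynomial rings over a field or over $\Z$, and Park--Woodburn \cite{PW95} turned his proof for fields into an algorithm. We know of no published answer to either problem for finitely generated commutative rings in general. In this paper we answer both in the negative.

\begin{theorem}\label{thm:main}
There exists a finitely generated integral domain $R$ such that, for every $n\geq 3$, no algorithm decides whether a matrix in $\SL_n(R)$ lies in $E_n(R)$. Nor does any algorithm decide whether a matrix represents the trivial element of $SK_1(R)$.
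\end{theorem}

\begin{theorem}\label{thm:steinberg}
There exists a finitely generated commutative ring $A$ such that $\St_n(A)$ has unsolvable Word Problem for every $n\geq 3$. Furthermore, no algorithm decides whether a Dennis--Stein symbol is trivial in $K_2(A)$.
\end{theorem}

The proofs rest on four ingredients:
\begin{enumerate}
\item The Davis--Putnam--Robinson--Matiyasevich Theorem \cite{Ma70}, translated into differential equations by an idea of Adler \cite{Ad69}; see also Denef--Lipshitz \cite{DL84}.
\item The existence of nonzero nilpotent elements $f$ with $df=0$ in characteristic zero, a form of the failure of the Poincar\'e Lemma studied by Reiffen \cite{Re67}.
\item The description of relative $K_2$ by differential forms, due to van der Kallen \cite{vdK71}, Bloch \cite{Bl75} and Maazen--Stienstra \cite{MS78}.
\item The computation of $K_2$ of polynomial rings over $\Z$ by Milnor \cite{Mil71} and Quillen \cite{Qu73}.
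\end{enumerate}
The main step is to use (2) to encode the equations from (1) in the question of whether a single $1$-form is exact.

Section \ref{sec:solvable} recalls some cases in which the Membership Problem can be solved. In Section \ref{sec:statement} we state a more precise theorem and draw some consequences. Section \ref{sec:prelim} collects the facts about Steinberg groups that we need, and Section \ref{sec:proof} contains the proof. We end with some questions in Section \ref{sec:questions}.

\subsection*{Conventions.} Rings are commutative and unital, and `finitely generated' means finitely generated over $\Z$. We write $A_\Q=A\otimes\Q$, and $\Omega_A$ for the module of K\"ahler differentials of $A$ over $\Z$. A form is \emph{exact} if it lies in $dA$. We regard $\SL_m$ as a subgroup of $\SL_n$ for $m\leq n$. The set $\N$ contains $0$.

\section{Rings for which the Membership Problem is solvable}\label{sec:solvable}

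We first fix some notation.
\begin{enumerate}
\item For $i\neq j$ and $a\in R$, the elementary matrix with entry $a$ in position $(i,j)$ is denoted by $e_{ij}(a)$.
\item For an ideal $\fa$ of $R$, the group $E_n(R,\fa)$ is the normal closure in $E_n(R)$ of the matrices $e_{ij}(a)$ with $a\in\fa$.
\item For $n\geq 3$, the group $\St_n(R)$ has generators $X_{ij}(a)$ and relations
\begin{gather*}
X_{ij}(a)X_{ij}(b)=X_{ij}(a+b),\qquad [X_{ij}(a),X_{jl}(b)]=X_{il}(ab)\quad(i\neq l),\\
[X_{ij}(a),X_{lm}(b)]=1\quad(j\neq l,\ i\neq m).
\end{gather*}
It maps onto $E_n(R)$ by $X_{ij}(a)\mapsto e_{ij}(a)$. We call the image of an element its \emph{matrix}.
\item We allow $n=\infty$. Then $SK_1(R)=\SL_\infty(R)/E_\infty(R)$, and $K_2(R)$ is the kernel of $\St_\infty(R)\to E_\infty(R)$.
\end{enumerate}

Elements of a finitely generated ring are given as polynomials in a fixed set of generators. Equality of such elements is decidable by Gr\"obner bases. The Steinberg relations rewrite each $X_{ij}(a)$ effectively as a word in the finitely many elements $X_{ij}(y)$, where $y$ is $1$ or a generator of the ring.

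For $n\geq 3$ the subgroup $E_n(R)$ is normal in $\SL_n(R)$ \cite{Su77}. The following simple observation shows that a counterexample needs a large quotient.

\begin{lemma}\label{lem:fg}
Let $R$ be a finitely generated ring and let $n\geq 3$. If $\SL_n(R)/E_n(R)$ is a finitely generated abelian group, then the Membership Problem for $E_n(R)$ is solvable.
\end{lemma}

\begin{proof}
Fix matrices $m_1,\dots,m_l$ which generate the quotient, and a basis for the lattice $L\subset\Z^l$ of relations between their images. Given $g\in\SL_n(R)$, search for an equality $g=e\,m_1^{a_1}\cdots m_l^{a_l}$ in which $e$ is a product of elementary matrices. The search terminates, and $g\in E_n(R)$ if and only if $(a_1,\dots,a_l)\in L$.
\end{proof}

For rings of integers in number fields the quotient is trivial by Bass--Milnor--Serre \cite{BMS67}. For any finitely generated $R$ it equals $SK_1(R)$ once $n$ is large, and Bass conjectured that the $K$-groups of a finitely generated regular ring are finitely generated; see \cite{We13} for both statements. The case $n=2$ is different, since $E_2\neq\SL_2$ already for polynomials in two variables over a field \cite{Co66}. But over polynomial rings on a Euclidean domain, Park \cite{Pa99} gave an algorithm for this case too.

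\section{The statement of the main theorem}\label{sec:statement}

Let $a,b$ be elements of a ring $A$ such that $c=1-ab$ is a unit. Their \emph{Dennis--Stein symbol} is
\[
\ds{a,b}=X_{21}(-bc^{-1})X_{12}(-a)X_{21}(b)X_{12}(ac^{-1})\,\big(W(c)W(-1)\big)^{-1}\in\St_n(A),
\]
where $W(c)=X_{12}(c)X_{21}(-c^{-1})X_{12}(c)$. Its matrix is the identity, so it defines an element of $K_2(A)$. We use the signs of \cite[III.5.11]{We13}; older sources use $1+ab$.

\begin{theorem}\label{thm:precise}
Let $S\subset\N$ be recursively enumerable. Then there exist
\begin{itemize}
\item a polynomial ring $P$ over $\Z$ in finitely many variables, and a quotient $A=P/\fa$,
\item elements $x,z,f\in A$, with $z$ a unit and $f^2=0$,
\item a finitely generated subring $R$ of $P[t]$, and
\item computable sequences of matrices $g_k\in\SL_2(P)$ and $G_k\in\SL_2(R)$,
\end{itemize}
such that the following are equivalent for all $k\in\N$ and $3\leq n\leq\infty$:
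\begin{enumerate}
\item $k\in S$;
\item the form $x^kf\,dz/z$ is exact in $\Omega_{A_\Q}$;
\item the symbol $\sigma_k=\ds{x^kz^{-1}f,z}$ is trivial in $\St_n(A)$;
\item $g_k\in E_n(P,\fa)$;
\item $G_k\in E_n(R)$.
\end{enumerate}
Moreover, $A$ embeds in a finite-dimensional algebra over a field of characteristic zero.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:steinberg} follow by choosing $S$ to be non-recursive. The same choice gives three further consequences. The first is immediate from (2).

\begin{corollary}\label{cor:exact}
There exists a $\Q$-algebra of finite type for which no algorithm decides whether a K\"ahler $1$-form is exact.
\end{corollary}

It was known that the de Rham complex of K\"ahler forms can have infinite-dimensional cohomology; see Arapura--Kang \cite{AK11}.

\begin{corollary}
There exists a finitely generated ring $A$ such that, for each finite $n\geq 4$, the group $\St_n(A)$ is finitely presented, has property (T), is a central extension of a linear group in characteristic zero, and has unsolvable Word Problem.
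\end{corollary}

\begin{proof}
For any finitely generated ring $A$ and $n\geq4$, the group $\St_n(A)$ is finitely presented \cite{KM99}, has property (T) \cite{EJ10}, and is a central extension of $E_n(A)$ \cite{vdK77}. For the ring in Theorem \ref{thm:precise}, the last assertion of that theorem shows that $E_n(A)$ is linear.
\end{proof}

\begin{corollary}
There exists an $m$ such that, for each finite $n\geq 3$, the quotient of $\SL_n(\Z[y_1,\dots,y_m])$ by the normal closure of some finite set of elementary matrices has unsolvable Word Problem.
\end{corollary}

\begin{proof}
We have $\SL_n(P)=E_n(P)$ by \cite{Su77}. The commutator relations show that $E_n(P,\fa)$ is the normal closure of the matrices $e_{12}(a)$, where $a$ runs over a finite generating set of $\fa$. Now apply (4).
\end{proof}

\section{Preliminary results}\label{sec:prelim}

Everything in this section is known. We include the short arguments.

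\subsection{Steinberg groups}

\begin{lemma}\label{lem:basic}
Let $n\geq 3$ and let $\fa$ be an ideal of a ring $C$.
\begin{enumerate}
\item The kernel of $\St_n(C)\to\St_n(C/\fa)$ is the normal closure of the elements $X_{ij}(a)$ with $a\in\fa$. In particular it maps onto $E_n(C,\fa)$.
\item For any rings $C_1,C_2$, the natural map $\St_n(C_1\times C_2)\to\St_n(C_1)\times\St_n(C_2)$ is an isomorphism.
\item The group $E_n(C,\fa^2)$ lies in the subgroup generated by the matrices $e_{ij}(a)$ with $a\in\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows by comparing presentations. For (2) it suffices to show that every $X_{ij}(a,0)$ commutes with every $X_{lm}(0,b)$, as this gives an inverse map. This follows directly from the relations unless $(l,m)=(j,i)$. In that case choose a third index $p$ and write $X_{ji}(0,b)=[X_{jp}(0,b),X_{pi}(0,1)]$. Statement (3) is a standard lemma; see \cite{Ti76,Va86}.
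\end{proof}

Milnor \cite[Theorem 10.1]{Mil71} proved that $K_2(\Z)\cong\Z/2$, and Quillen \cite{Qu73} proved that $K_2(C[y])=K_2(C)$ for every regular Noetherian ring $C$. Together these give the following.

\begin{theorem}\label{thm:k2poly}
The group $K_2(\Z[y_1,\dots,y_m])$ has order two.
\end{theorem}

\subsection{Dennis--Stein symbols}

For $n\geq 3$ the Dennis--Stein symbols are central in $\St_n(A)$. We therefore write the group that they generate additively. They satisfy the following relations, whenever the symbols involved are defined \cite{DS73,KMS75}:
\begin{align}
\ds{a,b}&=-\ds{b,a},\tag{D1}\\
\ds{a,b}+\ds{a,c}&=\ds{a,b+c-abc},\tag{D2}\\
\ds{a,bc}&=\ds{ab,c}+\ds{ac,b}.\tag{D3}
\end{align}
By (D1) and (D2), the symbol is additive in either entry on pairs of elements whose product is zero:
\begin{equation}\label{eq:add}
\ds{a,b+c}=\ds{a,b}+\ds{a,c}\quad\text{and}\quad\ds{b+c,a}=\ds{b,a}+\ds{c,a}\quad\text{if }bc=0.
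\end{equation}
In particular $\ds{0,a}=\ds{a,0}=0$.

\begin{theorem}\textbf{\emph{(Maazen--Stienstra \cite{MS78})}}\label{thm:ms}
Let $I$ be a nilpotent ideal of a ring $A$ such that $A\to A/I$ has a section which is a ring homomorphism. Then the kernel $K_2(A,I)$ of $K_2(A)\to K_2(A/I)$ is the abelian group generated by the symbols $\ds{a,b}$ with $a\in I$ or $b\in I$, subject only to those relations \textup{(D1)--(D3)} in which every symbol has an entry in $I$.
\end{theorem}

We use this theorem through the following consequence, which is also found in \cite{Bl75,MS78}.

\begin{lemma}\label{lem:log}
Suppose in addition that $A$ is a $\Q$-algebra. Then there is a homomorphism $L\colon K_2(A,I)\to\Omega_A/dA$ such that $L\ds{a,b}=a\,db$ whenever $a\in I$ and $a^2=0$.
\end{lemma}

\begin{proof}
Let $\ell(a,b)=\sum_{j\geq1}a^jb^{j-1}/j$, which is a finite sum if $ab$ is nilpotent. We set $L\ds{a,b}=\ell(a,b)\,db$ and check the relations. Relation (D1) is respected because
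\[
\ell(a,b)\,db+\ell(b,a)\,da=d\Big(\sum_{j\geq 1}(ab)^j/j^2\Big).
\]
Hence also $L\ds{a,b}=-\ell(b,a)\,da$. Relation (D2) now follows from the identity of formal power series $\ell(b,a)+\ell(c,a)=\ell(b+c-abc,a)$. To verify this identity, multiply by $a$ and use $a\,\ell(b,a)=-\log(1-ab)$. Finally, (D3) follows from $\ell(ab,c)=b\,\ell(a,bc)$ and $\ell(ac,b)=c\,\ell(a,bc)$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Throughout this section we fix a recursively enumerable set $S\subset\N$.

\subsection{From Diophantine equations to differential equations}

By the Davis--Putnam--Robinson--Matiyasevich Theorem \cite{Ma70}, there is an integer polynomial $p$ in $r$ variables such that $k\in S$ if and only if $p(e)=0$ for some $e\in\N^r$ with $e_1=k$. Let $D\geq1$ be a bound for its degree. We write $\partial_i=\partial/\partial x_i$ and consider the operator
\[
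\mathcal{D}=p(x_1\partial_1,\dots,x_r\partial_r)=\sum_{|\alpha|\leq D}c_\alpha\partial^\alpha,\qquad c_\alpha\in\Z[x_1,\dots,x_r].
\]
It acts on monomials by $\mathcal{D}x^e=p(e)x^e$. The next lemma is a version of the observation in \cite{Ad69,DL84}.

\begin{lemma}\label{lem:pde}
Consider the equations
\begin{equation}\label{eq:pde}
\mathcal{D}U=0,\qquad U+\sum_{i=2}^r(x_i-1)V_i=x_1^k.
\end{equation}
If $k\in S$, then they have a solution in $\Z[x_1,\dots,x_r]$. If they have a solution in $\Q[x_1,\dots,x_r]$, then $k\in S$.
\end{lemma}

\begin{proof}
If $p(e)=0$ and $e_1=k$, take $U=x^e$. Then $x_1^k-U$ lies in the ideal generated by $x_2-1,\dots,x_r-1$, which provides the $V_i$. Conversely, the first equation shows that $p(e)=0$ for every monomial $x^e$ which occurs in $U$. The second shows that $U(x_1,1,\dots,1)=x_1^k$, so one of these monomials has $e_1=k$.
\end{proof}

\subsection{The reduction to exact forms}

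We next bring the equations \eqref{eq:pde} into a special shape, at the cost of one more variable. Let $N=(D+1)!$, which is even, and let
\[
B=\Z[1/N][x_1,\dots,x_r,z^{\pm1}].
\]
The module $\Omega_B$ is free on $dx_1,\dots,dx_r,dz$. For $M=B^s$, with standard basis $\mathbf{e}_1,\dots,\mathbf{e}_s$, we identify $M\otimes_B\Omega_B$ with $\Omega_B^s$.

\begin{proposition}\label{prop:forms}
There exist an integer $s$ and generators $h_1,\dots,h_m$ of $M=B^s$ with the following property. Let
\[
Z=\Big\{\sum_{j=1}^m h_j\otimes db_j\ :\ b_j\in B\Big\}\subset M\otimes_B\Omega_B,\qquad \omega_k=\mathbf{e}_s\otimes x_1^k\,\frac{dz}{z}.
\]
If $k\in S$, then $\omega_k\in Z$. If $\omega_k\in Z\otimes\Q$, then $k\in S$.
\end{proposition}

Note that $Z$ is only an additive subgroup. It is not a $B$-submodule.

\begin{proof}
For a multi-index $\alpha$ with $|\alpha|\leq D$ let $w_\alpha=D+1-|\alpha|$. This is a unit of $B$. Let $\varepsilon_i$ be the $i$-th unit multi-index. We introduce unknowns $b_\alpha$ for $|\alpha|\leq D$, unknowns $b'_i$ for $2\leq i\leq r$, and unknowns $a_i,a_i'$ for $1\leq i\leq r$. We consider the following congruences modulo exact forms, where there is one congruence \eqref{eq:c1} for each $\alpha$ with $|\alpha|<D$:
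\begin{align}
\sum_i b_{\alpha+\varepsilon_i}\,dx_i+b_\alpha\,d\Big(\frac{1-w_\alpha}{z}\Big)&\equiv0,\label{eq:c1}\\
\sum_{|\alpha|\leq D} b_\alpha\,d\Big(\frac{-c_\alpha}{w_\alpha z^{w_\alpha}}\Big)+\sum_i a_i\,dx_i&\equiv0,\label{eq:c2}\\
b_0\,d\Big(\frac{-1}{w_0z^{w_0}}\Big)+\sum_{i\geq2}b_i'\,d\Big(\frac{1-x_i}{z}\Big)+\sum_ia_i'\,dx_i&\equiv x_1^k\,\frac{dz}{z}.\label{eq:c3}
\end{align}

\smallskip
\noindent\emph{Claim.} If $k\in S$, then this system has a solution in $B$. If it has a solution in $B_\Q$, then $k\in S$.
\smallskip

Suppose that $k\in S$, and let $U,V_i$ be an integral solution of \eqref{eq:pde}. Set $b_\alpha=z^{w_\alpha}\partial^\alpha U$ and $b_i'=zV_i$. With $w=w_\alpha-1$, the left side of \eqref{eq:c1} equals $d(z^w\partial^\alpha U)$. The $dz$-component of the left side of \eqref{eq:c2} is $(\mathcal{D}U)\,dz/z=0$. That of \eqref{eq:c3} is
\[
\Big(U+\sum_{i\geq 2}(x_i-1)V_i\Big)\frac{dz}{z}=x_1^k\,\frac{dz}{z}.
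\]
We choose the $a_i$ and $a_i'$ to cancel the remaining components.

Conversely, take a solution in $B_\Q$. Let $U_\alpha$ be the coefficient of $z^{w_\alpha}$ in $b_\alpha$, and let $V_i$ be the coefficient of $z$ in $b_i'$. These lie in $\Q[x_1,\dots,x_r]$. Fix $\alpha$ with $|\alpha|<D$ and let $w=w_\alpha-1\geq1$. Write the left side of \eqref{eq:c1} as $dF$, and let $F_w$ be the coefficient of $z^w$ in $F$. Comparing the coefficients of $z^w\,dx_i$ and of $z^{w-1}dz$ gives
\[
U_{\alpha+\varepsilon_i}=\partial_iF_w\quad\text{and}\quad wU_\alpha=wF_w.
\]
By induction $U_\alpha=\partial^\alpha U_0$ whenever $|\alpha|\leq D$. An exact form has no term in $dz/z$. Taking the coefficient of $dz/z$ in \eqref{eq:c2} and \eqref{eq:c3} thus shows that $U_0$ and the $V_i$ solve \eqref{eq:pde}. The claim now follows from Lemma \ref{lem:pde}.

Let $s$ be the number of congruences, with \eqref{eq:c3} listed last, and rename the unknowns $\beta_1,\dots,\beta_q$. In each congruence, each unknown is multiplied by the differential of a fixed element of $B$, possibly zero. So there are vectors $h_1,\dots,h_q\in M$, independent of $k$, such that the system reads
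\[
\omega_k=\sum_{j=1}^q\beta_j\,dh_j+dF\quad\text{for some }F\in M,
\]
where $d$ is applied to each coordinate. We extend the list $h_1,\dots,h_q$ by $\mathbf{e}_1,\dots,\mathbf{e}_s$ to obtain $h_1,\dots,h_m$. Since $\beta\,dh=d(\beta h)-h\otimes d\beta$, the possible right hand sides are exactly the elements of $Z$. The same holds over $\Q$.
\end{proof}

\subsection{The construction of the ring $A$}

We want a ring which contains $M$ as an ideal, in such a way that each $h_j$ has differential zero. For this we use the polynomial $u^2v^2+u^5+v^5$, which does not lie in the ideal generated by its partial derivatives. This property is well known; it is used, for instance, in the example of Gabber described in \cite{MuS21}.

Let $T=B[u_1,v_1,\dots,u_m,v_m]$, let $\fn$ be the ideal generated by the new variables, and let
\[
f_j=u_j^2v_j^2+u_j^5+v_j^5.
\]
From now on a \emph{monomial} is a monomial in the new variables. We define a $B$-linear map $\lambda\colon T\to M$ by
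\[
\lambda(u_j^2v_j^2)=5h_j,\qquad\lambda(u_j^5)=\lambda(v_j^5)=-2h_j,
\]
and $\lambda(\mu)=0$ for all other monomials $\mu$. Note that $\lambda(f_j)=h_j$. We set
\[
J=\{y\in\fn\ :\ \lambda(yT)=0\},\qquad A=T/J,\qquad I=\fn/J.
\]
The set $J$ is an ideal of $T$, and $A$ is a finitely generated ring.

\begin{lemma}\label{lem:ring}
The ring $A$ has the following properties.
\begin{enumerate}
\item $A=B\oplus I$ and $I^6=0$.
\item $2u_jv_j^2+5u_j^4=0$ and $2u_j^2v_j+5v_j^4=0$ for all $j$.
\item There is a $B$-linear map $\iota\colon M\to I$ with $\iota(h_j)=f_j$, and $\iota(M)I=0$.
\item $A$ is a finitely generated torsion-free $B$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $J\subset\fn$ and $\lambda$ vanishes on monomials of degree at least six.

For (2), let $\mu$ be a monomial. If $\mu\neq u_j$, then $\lambda$ vanishes on both $\mu u_jv_j^2$ and $\mu u_j^4$. If $\mu=u_j$, then $\lambda(2u_j^2v_j^2+5u_j^5)=10h_j-10h_j=0$. Hence $2u_jv_j^2+5u_j^4\in J$. The second relation is symmetric.

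For (3), note that $\lambda(\mu f_j)=0$ for every monomial $\mu\neq1$. Hence $f_j\fn\subset J$, and $\sum b_jf_j\in J$ whenever $b_j\in B$ and $\sum b_jh_j=0$. Since the $h_j$ generate $M$, this proves (3).

Finally, $A$ is a finitely generated $B$-module by (1). The map which sends $y$ to its class modulo $\fn$, together with the elements $\lambda(y\mu)$ for all monomials $\mu$, embeds $A$ in a product of copies of $B$ and $M$. This proves (4).
\end{proof}

By (4), $A$ embeds in a finite-dimensional algebra over the fraction field of $B$. We set $x=x_1$ and $f=\iota(\mathbf{e}_s)$, so that $f^2=0$.

\begin{proposition}\label{prop:exact}
The form $x^kf\,dz/z$ is exact in $\Omega_{A_\Q}$ if and only if $k\in S$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:ring}(2) says that $df_j=0$ in $\Omega_A$. If $k\in S$, then $\omega_k=\sum h_j\otimes db_j$ for some $b_j\in B$. Applying $\iota$ gives
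\[
x^kf\,\frac{dz}{z}=\sum_j f_j\,db_j=d\Big(\sum_j f_jb_j\Big).
\]

For the converse we tensor all rings and modules with $\Q$, and omit this from the notation. We have
\[
\Omega_T=(T\otimes_B\Omega_B)\oplus\bigoplus_j(T\,du_j\oplus T\,dv_j).
\]
We define an additive map $\Phi\colon\Omega_T\to(M\otimes_B\Omega_B)/Z$ to be $\lambda\otimes\mathrm{id}$ on the first summand and zero on the others. It vanishes on $J\Omega_T$, since $\lambda(J)=0$. For $b\in B$ and a monomial $\mu$ we have
\[
\Phi(d(b\mu))=\lambda(\mu)\otimes db.
\]
This lies in $Z$, because $\lambda(\mu)$ is an integer multiple of some $h_j$. So $\Phi$ also vanishes on $dT$.

Now $\Omega_A=\Omega_T/(J\Omega_T+T\,dJ)$, and $T\,dJ\subset dT+J\Omega_T$ by the Leibniz rule. Therefore $\Phi$ descends to $\Omega_A/dA$. It sends $x^kf\,dz/z$ to the class of $\omega_k$. If this form is exact, then $\omega_k\in Z$, and so $k\in S$ by Proposition \ref{prop:forms}.
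\end{proof}

\subsection{From forms to symbols}

Recall that $\sigma_k=\ds{x^kz^{-1}f,z}$.

\begin{proposition}\label{prop:no}
If $k\notin S$, then $\sigma_k$ has infinite order in $K_2(A)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ring}(1) we can apply Lemma \ref{lem:log} to $(A_\Q,I_\Q)$. The homomorphism $L$ sends the image of $\sigma_k$ to the class of $x^kf\,dz/z$. By Proposition \ref{prop:exact} this is a nonzero element of the $\Q$-vector space $\Omega_{A_\Q}/dA_\Q$.
\end{proof}

For the other direction we have to work in $\St_3$ and without further denominators. We do this by repeating the first half of the proof of Proposition \ref{prop:exact} with symbols in place of forms. Let $\Gamma$ be the central subgroup of $\St_3(A)$ generated by the Dennis--Stein symbols. All symbols below have a nilpotent entry, so they are defined. The first lemma follows van der Kallen's computation for dual numbers \cite{vdK71}.

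\begin{lemma}\label{lem:kappa}
There is a homomorphism $\kappa\colon M\otimes_B\Omega_B\to\Gamma$ such that $\kappa(h\otimes db)=\ds{\iota(h),b}$ for all $h\in M$ and $b\in B$.
\end{lemma}

\begin{proof}
For $b\in B$ let $\delta(b)$ be the map $h\mapsto\ds{\iota(h),b}$. It is additive by \eqref{eq:add}, since $\iota(M)^2=0$. The group $\Hom_\Z(M,\Gamma)$ is a $B$-module through the action of $B$ on $M$. It suffices to show that $\delta\colon B\to\Hom_\Z(M,\Gamma)$ is a derivation. The Leibniz rule is (D3), so it remains to prove that $\delta$ is additive.

Let $a\in\iota(M)$, so that $a^2=0$, and let $e\in B$. By (D3) and (D1),
\[
\ds{a,ae}=\ds{0,e}+\ds{ae,a}=-\ds{a,ae}.
\]
So all symbols of this form are killed by $2$. Since $2$ is a unit of $B$, it follows from \eqref{eq:add} that $\ds{a,ae}=2\ds{a,ae/2}=0$. For $b,c\in B$, two applications of (D2) now give
\[
\ds{a,b}+\ds{a,c}=\ds{a,b+c-abc}=\ds{a,b+c}+\ds{a,-abc}=\ds{a,b+c}.\qedhere
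\]
\end{proof}

\begin{lemma}\label{lem:closed}
We have $\ds{f_j,b}=0$ in $\Gamma$ for all $j$ and all $b\in B$.
\end{lemma}

\begin{proof}
We write $u=u_j$ and $v=v_j$. Repeated use of (D3) gives
\begin{gather*}
\ds{b,u^2v^2}=2\ds{buv^2,u}+2\ds{bu^2v,v},\\
\ds{b,u^5}=5\ds{bu^4,u},\qquad\ds{b,v^5}=5\ds{bv^4,v}.
\end{gather*}
The product of any two elements of $I^3$ is zero. We can thus add these equations using \eqref{eq:add}, and obtain
\[
\ds{b,f_j}=\ds{b(2uv^2+5u^4),u}+\ds{b(2u^2v+5v^4),v}.
\]
Both terms vanish by Lemma \ref{lem:ring}(2). The lemma follows by (D1).
\end{proof}

\begin{proposition}\label{prop:yes}
If $k\in S$, then $\sigma_k$ is trivial in $\St_3(A)$.
\end{proposition}

\begin{proof}
We have $\sigma_k=\kappa(\omega_k)$. Lemma \ref{lem:closed} shows that $\kappa(Z)=0$, and $\omega_k\in Z$ by Proposition \ref{prop:forms}.
\end{proof}

\subsection{From symbols to matrices}

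Choose a polynomial ring $P$ over $\Z$ in finitely many variables and an ideal $\fa$ with $A=P/\fa$. Since $(1-x^kf)^{-1}=1+x^kf$, the word which defines $\sigma_k$ involves only explicit polynomials in $x$, $z$, $z^{-1}$ and $f$. Fixing lifts of these four elements to $P$, we obtain a computable sequence of words
\[
\tilde\sigma_k=\prod_l X_{i_lj_l}(q_l)\in\St_3(P),\qquad q_l\in P,\quad\{i_l,j_l\}=\{1,2\},
\]
such that $\tilde\sigma_k$ maps to $\sigma_k$. Let $g_k\in\SL_2(P)$ be the matrix of $\tilde\sigma_k$. It is congruent to the identity modulo $\fa$.

We now use a patching construction in the spirit of Milnor \cite{Mil71}. Let
\[
R=\{F\in P[t]\ :\ F(0)\equiv F(1)\bmod\fa\}.
\]
This is an integral domain which contains $P$ and the ideal $\fb=(t^2-t)P[t]$. It is a submodule of the finitely generated $P[t^2-t]$-module $P[t]$, so it is a finitely generated ring. Let $\tau=3t^2-2t^3$. Then
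\begin{equation}\label{eq:tau}
\tau\equiv0\bmod t^2\quad\text{and}\quad\tau\equiv1\bmod(1-t)^2.
\end{equation}
Let $G_k$ be the matrix of
\[
\Sigma_k=\prod_lX_{i_lj_l}(\tau q_l)\in\St_3(P[t]).
\]
Since $G_k(0)$ is the identity and $G_k(1)=g_k$, we have $G_k\in\SL_2(R)$. Expressions for its entries in the generators of $R$ can be found by enumeration.

\begin{proposition}\label{prop:matyes}
If $k\in S$, then $g_k\in E_3(P,\fa)$ and $G_k\in E_3(R)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:yes} and Lemma \ref{lem:basic}(1) we can write
\[
\tilde\sigma_k=\prod_\nu\gamma_\nu X_{i_\nu j_\nu}(a_\nu)\gamma_\nu^{-1},\qquad\gamma_\nu\in\St_3(P),\quad a_\nu\in\fa.
\]
This proves the first statement. Now let
\[
\Sigma'=\prod_\nu\gamma_\nu X_{i_\nu j_\nu}(\tau a_\nu)\gamma_\nu^{-1}\in\St_3(P[t]).
\]
Since $P\subset R$ and $\tau a_\nu\in R$, the matrix of $\Sigma'$ lies in $E_3(R)$.

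By \eqref{eq:tau}, both $\Sigma_k$ and $\Sigma'$ become trivial modulo $t^2$, and both become the image of $\tilde\sigma_k$ modulo $(1-t)^2$. These two ideals are comaximal and their product is $\fb^2$. Lemma \ref{lem:basic}(2) thus shows that $\Sigma_k$ and $\Sigma'$ have the same image in $\St_3(P[t]/\fb^2)$. By Lemma \ref{lem:basic}(1), their matrices differ by an element of $E_3(P[t],\fb^2)$. By Lemma \ref{lem:basic}(3), this element is a product of elementary matrices with entries in $\fb\subset R$. Hence $G_k\in E_3(R)$.
\end{proof}

\begin{proposition}\label{prop:matno}
If $g_k\in E_\infty(P,\fa)$ or $G_k\in E_\infty(R)$, then $k\in S$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:k2poly} and Proposition \ref{prop:no}, it suffices to show that $\sigma_k$ lies in the image of $K_2(P)\to K_2(A)$.

Suppose that $g_k\in E_\infty(P,\fa)$. By Lemma \ref{lem:basic}(1), $g_k$ is the matrix of an element $\xi\in\St_\infty(P)$ with trivial image in $\St_\infty(A)$. Then $\tilde\sigma_k\xi^{-1}$ lies in $K_2(P)$ and maps to $\sigma_k$.

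Suppose that $G_k=\prod_\nu e_{i_\nu j_\nu}(F_\nu)$ with $F_\nu\in R$. For $c\in\{0,1\}$ let
\[
\xi_c=\prod_\nu X_{i_\nu j_\nu}(F_\nu(c))\in\St_\infty(P).
\]
The matrix of $\xi_0$ is the identity and the matrix of $\xi_1$ is $g_k$. By the definition of $R$, the elements $\xi_0$ and $\xi_1$ have the same image in $\St_\infty(A)$. So $\tilde\sigma_k\xi_1^{-1}\xi_0$ lies in $K_2(P)$ and maps to $\sigma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Statements (1) and (2) are equivalent by Proposition \ref{prop:exact}. If (1) holds, then (3), (4) and (5) hold for $n=3$ by Propositions \ref{prop:yes} and \ref{prop:matyes}, and hence for every $n\geq 3$. If one of (3), (4) and (5) holds for some $n$, then it holds for $n=\infty$, and (1) follows from Proposition \ref{prop:no} or Proposition \ref{prop:matno}. The final assertion was noted after Lemma \ref{lem:ring}.
\end{proof}

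\section{Further remarks and open questions}\label{sec:questions}

The normalization of our ring $R$ is the polynomial ring $P[t]$, over which every $G_k$ is visibly a product of elementary matrices. The difficulty is thus caused entirely by the singularities of $R$. By Lemma \ref{lem:fg}, Bass's conjecture would rule out a regular example for large $n$. There is an intermediate case which our construction does not reach.

\begin{question}
Is there a finitely generated normal domain $R$ for which the Membership Problem for $E_n(R)$ is unsolvable for large $n$?
\end{question}

Our argument also depends on the characteristic being zero. If $A$ is a finitely generated ring of prime characteristic $p$, then $d$ is linear over the subring of $p$-th powers, over which $A$ and $\Omega_A$ are finitely generated modules. Exactness can then be decided by Gr\"obner bases, so Corollary \ref{cor:exact} has no analogue.

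\begin{question}
Is the Word Problem for $\St_n(A)$ solvable for every finitely generated ring $A$ of prime characteristic?
\end{question}

Finally, the Krull dimension of $A$ is $r+2$, where $r$ is the number of variables in a Diophantine definition of $S$. We have made no attempt to keep it small.

\begin{question}
What is the least Krull dimension of a finitely generated ring $A$ for which the Word Problem in $K_2(A)$ is unsolvable?
\end{question}

\begin{thebibliography}{MuS21}

\bibitem[Ad69]{Ad69} A. Adler, \emph{Some recursively unsolvable problems in analysis}, Proc. Amer. Math. Soc. 22 (1969).

\bibitem[AK11]{AK11} D. Arapura and S.-J. Kang, \emph{K\"ahler--de Rham cohomology and Chern classes}, Comm. Algebra 39 (2011).

\bibitem[BMS67]{BMS67} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES 33 (1967).

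\bibitem[Bl75]{Bl75} S. Bloch, \emph{$K_2$ of Artinian $\Q$-algebras, with application to algebraic cycles}, Comm. Algebra 3 (1975).

\bibitem[Co66]{Co66} P. M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. IH\'ES 30 (1966).

\bibitem[DL84]{DL84} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984).

\bibitem[DS73]{DS73} R. K. Dennis and M. R. Stein, \emph{The functor $K_2$: a survey of computations and problems}, in Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer (1973).

\bibitem[EJ10]{EJ10} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

\bibitem[vdK71]{vdK71} W. van der Kallen, \emph{Le $K_2$ des nombres duaux}, C. R. Acad. Sci. Paris 273 (1971).

\bibitem[vdK77]{vdK77} W. van der Kallen, \emph{Another presentation for Steinberg groups}, Indag. Math. 39 (1977).

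\bibitem[KMS75]{KMS75} W. van der Kallen, H. Maazen and J. Stienstra, \emph{A presentation for some $K_2(n,R)$}, Bull. Amer. Math. Soc. 81 (1975).

\bibitem[KM99]{KM99} S. Krsti\'c and J. McCool, \emph{Presenting $GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra 141 (1999).

\bibitem[MS78]{MS78} H. Maazen and J. Stienstra, \emph{A presentation for $K_2$ of split radical pairs}, J. Pure Appl. Algebra 10 (1977/78).

\bibitem[Ma70]{Ma70} Yu. Matiyasevich, \emph{Enumerable sets are Diophantine}, Dokl. Akad. Nauk SSSR 191 (1970).

\bibitem[Mih58]{Mih58} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958).

\bibitem[Mil71]{Mil71} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press (1971).

\bibitem[MuS21]{MuS21} A. Mukhopadhyay and K. E. Smith, \emph{Reducedness of formally unramified algebras over fields}, Kyoto J. Math. 61 (2021).

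\bibitem[Pa99]{Pa99} H. Park, \emph{A realization algorithm for $SL_2(R[x_1,\dots,x_m])$ over the Euclidean domain}, SIAM J. Matrix Anal. Appl. 21 (1999).

\bibitem[PW95]{PW95} H. Park and C. Woodburn, \emph{An algorithmic proof of Suslin's stability theorem for polynomial rings}, J. Algebra 178 (1995).

\bibitem[Qu73]{Qu73} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer (1973).

\bibitem[Re67]{Re67} H.-J. Reiffen, \emph{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z. 101 (1967).

\bibitem[Su77]{Su77} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977).

\bibitem[Ti76]{Ti76} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris 283 (1976).

\bibitem[Va86]{Va86} L. N. Vaserstein, \emph{The subnormal structure of general linear groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

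\bibitem[We13]{We13} C. Weibel, \emph{The $K$-book}, Graduate Studies in Math. 145, Amer. Math. Soc. (2013).

\end{thebibliography}

\end{document}
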